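\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\VWA}{\mathrm{VWA}}

\title[Well approximable numbers in self-similar sets]{An elementary proof of Chen's lower bound for well approximable numbers in self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\R$ be a self-similar set with the open set condition. Chen proved that the points of $K$ for which $|qx-p|<q^{-v}$ has infinitely many solutions form a set of Hausdorff dimension at least $\dim_H(K)-O(v-1)$ as $v\downarrow1$, settling a conjecture of Levesley, Salp, and Velani. That proof and its successors rest on the effective equidistribution theorem of B\'enard, He, and Zhang. We give a short, self-contained proof that uses no equidistribution. Its tools are the pigeonhole principle, $2\times2$ matrices, and the Fourier transform on the line. We also include a brief derivation of Chen's companion upper bound, which does use equidistribution.
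\end{abstract}
\maketitle

\section{Introduction}

Given $\psi:\N\to\R_+$, let $W(\psi)$ consist of those $x\in\R$ for which
$$|qx-p|<\psi(q)$$
has infinitely many solutions $(p,q)\in\Z\times\N$. When $\psi(q)=q^{-v}$ this set is written $W(v)$, and the elements of $\VWA=\bigcup_{v>1}W(v)$ are called very well approximable. Khintchine's theorem shows that $\VWA$ is Lebesgue null. It nevertheless has dimension one, since $\dim_H(W(v))=2/(v+1)$ by the Jarn\'ik--Besicovitch theorem.

Mahler \cite{Mahler} asked how well the points of the middle-third Cantor set can be approximated by rationals. For typical points of a self-similar measure the answer is known. Following work of Khalil and Luethi \cite{KL}, among others, B\'enard, He, and Zhang \cite{BHZ} extended Khintchine's theorem to all such measures. Work on Hausdorff dimension has been guided by two conjectures about the middle-third Cantor set $K$.

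\begin{conjecture*}[Levesley, Salp, and Velani, \cite{LSV}]
$\dim_H(\VWA\cap K)=\dim_H(K)$.
\end{conjecture*}

\begin{conjecture*}[Bugeaud and Durand, \cite{BD}]
For $v>1$, the dimension of $W(v)\cap K$ is the larger of $\dim_H(K)-1+\frac2{v+1}$ and $\frac{\dim_H(K)}{v+1}$.
\end{conjecture*}

Yu \cite{Yu} and Chow, Varj\'u, and Yu \cite{CVY} treated sufficiently thick missing digit sets. For general self-similar sets, Chen \cite{Chen} obtained the three results below. Definitions are in \S\ref{s:prelim}. We always assume that $K$ has more than one point, since otherwise Theorem \ref{t:main} and Corollary \ref{c:vwa} are trivial.

\begin{theorem}[Chen]\label{t:upper}
Let $K$ be the attractor of an iterated function system $\mathcal F$ with the open set condition, and let $s=\dim_H(K)$. There is $J=J(\mathcal F)>0$ with the following property. If $\psi$ is non-increasing, $\sum_q\psi(q)<\infty$, and $\psi(2^n)\ge2^{-(J+1)n}$ for all $n\in\N$, then
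$$\dim_H(W(\psi)\cap K)\le\inf\Big\{t:\sum_{q=1}^\infty q^{s-t}\psi(q)^{1+t-s}<\infty\Big\}.$$
In particular, $\dim_H(W(v)\cap K)\le s-1+\frac{2}{v+1}$ for $1<v<J+1$.
\end{theorem}

The main theorem, and the subject of this article, is the lower bound.

\begin{theorem}[Chen]\label{t:main}
Let $K$ be the attractor of an iterated function system $\mathcal F$ with the open set condition. There are $\tilde v>1$ and $C>0$, depending only on $\mathcal F$, such that
$$\dim_H(W(v)\cap K)\ge\dim_H(K)-C\Big(1-\frac2{v+1}\Big)\qquad\text{for }1<v<\tilde v.$$
\end{theorem}

\begin{corollary}[Chen]\label{c:vwa}
Every self-similar set $K\subset\R$ satisfies $\dim_H(\VWA\cap K)=\dim_H(K)$.
\end{corollary}

\begin{proof}
Under the open set condition, let $v\downarrow1$ in Theorem \ref{t:main}. In general we pass to subsystems, as in \cite{Chen}, using the notation of \S\ref{s:ifs}. Let $V$ be the convex hull of $K$. Take a maximal family of words $\omega\in\mathcal I(\rho)$ for which the intervals $f_\omega(V)$ are disjoint, and let $n_\rho$ be its size. These maps $f_\omega$ satisfy the open set condition, and their attractor is a subset of $K$ of dimension at least $\log n_\rho/\log(1/(c_{\min}\rho))$. By maximality, $n_\rho$ intervals of length $3\rho|V|$ cover $K$. So the lower limit of this quotient as $\rho\to0$ is at least $\dim_H(K)$.
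\end{proof}

He and Liao \cite{HL1,HL2} have since extended these results to $\R^d$, and have shown that the upper bound for $W(v)$ is the exact dimension when $v$ is near $1$. For general self-similar sets their arguments, like Chen's, count the rationals near pieces of $K$ by means of the effective equidistribution theorem of \cite{BHZ} or its higher-dimensional version. That theorem is proved using random walks on $\SL_2(\R)/\SL_2(\Z)$, a multislicing argument built on discretized projection theorems, and a spectral gap.

Our proof of Theorem \ref{t:main} needs none of this, although it does not give the exact dimension found in \cite{HL2}. There are two simplifications. First, no counting is required: it is enough to find \emph{one} good rational near each small piece of $K$. Second, that rational can be produced directly from the fact that a two-digit Cantor set is a sumset (Proposition \ref{p:cusp}).

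Several ingredients are classical. The translation to lattices is Dani's \cite{Dani}. The polynomial drift of nearby horocycle orbits in Lemma \ref{l:shear} is the mechanism familiar from the work of Ratner \cite{Ratner} and of Margulis. Lemma \ref{l:EK} is a form of the Erd\H os--Kahane argument \cite{Erdos,Kahane}, and its use after linearizing a phase goes back to Kaufman \cite{Kaufman}. Accumulating a small gain over boundedly many rounds is also the strategy of \cite{BHZ}. The closing construction is a symbolic version of the one behind the Mass Transference Principle \cite{BV}.

\subsection*{Overview}
Section \ref{s:prelim} collects standard facts. Section \ref{s:upper} deduces Theorem \ref{t:upper} from \cite{BHZ} by Chen's covering argument. It is included for completeness and is not used elsewhere. Section \ref{s:lower} contains the new proof of Theorem \ref{t:main}.

\section{Preliminaries}\label{s:prelim}

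\subsection{Self-similar sets}\label{s:ifs}
An \emph{iterated function system} is a finite family $\mathcal F$ of maps $f_i(x)=c_ix+t_i$ with $0<c_i<1$. Its attractor, or \emph{self-similar set}, is the nonempty compact set $K$ with $K=\bigcup_if_i(K)$. For a word $\omega=i_1\cdots i_n$ put $f_\omega=f_{i_1}\circ\dots\circ f_{i_n}$ and $c_\omega=c_{i_1}\cdots c_{i_n}$, and let $c_{\min}=\min_ic_i$. An infinite word \emph{codes} the unique point that lies in $f_\omega(K)$ for all its prefixes $\omega$. Every point of $K$ has a coding. For $0<\rho<1$, let $\mathcal I(\rho)$ be the set of words $\omega$ with $c_\omega\le\rho$ that have no proper prefix with this property. Each infinite word has exactly one prefix $\omega\in\mathcal I(\rho)$, and $c_\omega>c_{\min}\rho$.

The \emph{open set condition} asks for a nonempty bounded open set $U$ whose images $f_i(U)$ are disjoint subsets of $U$. It implies that $K\subset\overline U$ and that $s=\dim_H(K)$ satisfies $\sum_ic_i^s=1$; see \cite{Hut}. The sets $f_\omega(U)$, $\omega\in\mathcal I(\rho)$, are then disjoint, and each has diameter and Lebesgue measure comparable to $\rho$. Hence
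\begin{equation}\label{e:osc}
\text{an interval of length $\rho$ meets $O(1)$ of the sets $f_\omega(K)$, $\omega\in\mathcal I(\rho)$.}
\end{equation}

For a real number $b\ge2$, let $\mathcal C_b=\{\sum_{n\ge1}\epsilon_nb^{-n}:\epsilon_n\in\{0,1\}\}$.

\begin{lemma}\label{l:copy}
There are $b\ge2$, $x_*\in\R$, and $\rho_*>0$ such that $x_*+\rho_*\mathcal C_b\subset K$.
\end{lemma}

\begin{proof}
Two of the maps, say $f_1$ and $f_2$, have different fixed points, so their iterates do not commute. For large $n$, the maps $f_1^nf_2^n$ and $f_2^nf_1^n$ are therefore, in some order, $x/b+t$ and $x/b+t'$ with $b\ge2$ and $t<t'$. Their attractor is a translate of $b(t'-t)\mathcal C_b$.
\end{proof}

\subsection{Planar lattices}
A \emph{lattice} is a set $\Lambda=g\Z^2$ with $g\in\SL_2(\R)$. We write $\lambda(\Lambda)$ for the length of its shortest nonzero vector. This length is at most $2$, and a shortest vector can be completed to a basis by a vector of length at most $\lambda(\Lambda)/2+1/\lambda(\Lambda)$. Thus $g$ can be chosen with
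\begin{equation}\label{e:basis}
\|g\|=\|g^{-1}\|\lesssim1/\lambda(\Lambda).
\end{equation}
Put
$$a(T)=\begin{pmatrix}T^{1/2}&0\\0&T^{-1/2}\end{pmatrix},\qquad u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}.$$
The map $g\mapsto a(T)ga(T)^{-1}$ multiplies the upper right entry by $T$ and divides the lower left entry by $T$. In particular, $a(T)u(x)=u(Tx)a(T)$. The lattice $a(T)u(x)\Z^2$ consists of the vectors
\begin{equation}\label{e:dani}
\big(T^{1/2}(qx-p),\,T^{-1/2}q\big),\qquad p,q\in\Z.
\end{equation}

\subsection{Notation}
Both $X\lesssim Y$ and $X=O(Y)$ mean that $|X|$ is at most a constant times $Y$. For lattices, $\Lambda'=(g+O(\delta))\Lambda$ means that $\Lambda'=g'\Lambda$ for some $g'\in\SL_2(\R)$ with $\|g'-g\|\lesssim\delta$. A family of points is \emph{$\delta$-separated} if any two of them are at least $\delta$ apart. We write $e(x)=e^{2\pi ix}$ and $\hat\sigma(\xi)=\int e(\xi w)\,d\sigma(w)$.

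\section{The upper bound for the dimension of $W(\psi)\cap K$}\label{s:upper}

Let $\mu$ be the law of the point coded by independent letters, where the letter $i$ has probability $c_i^s$. For $x\in K$ and small $\rho$, the ball $B(x,\rho)$ contains a set $f_\omega(K)$ with $c_\omega\gtrsim\rho$, so $\mu(B(x,\rho))\gtrsim\rho^s$. Let $m_X$ be the invariant probability measure on the space $X$ of lattices.

\begin{theorem}[{\cite[Theorem B]{BHZ}}]\label{t:BHZ}
There is $\kappa>0$ such that, for $T>1$ and smooth $F:X\to\R$,
$$\int F(a(T)u(x)\Z^2)\,d\mu(x)=\int F\,dm_X+O\big(\mathcal S(F)T^{-\kappa}\big).$$
Here $\mathcal S(F)$, assumed finite, is the sum of the supremum norms of $F$ and of its derivatives along a fixed basis of $\mathfrak{sl}_2(\R)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Siegel's mean value formula gives $m_X\{\lambda<2\delta\}\lesssim\delta^2$. Convolve the indicator of this set with a fixed smooth probability density supported in $\{g:\|g\|\le2\}$. The result is a nonnegative function $F$ that equals $1$ on $\{\lambda<\delta\}$, has integral $O(\delta^2)$, and has $\mathcal S(F)\lesssim1$. Hence
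\begin{equation}\label{e:tail}
\mu\{x:\lambda(a(T)u(x)\Z^2)<\delta\}\lesssim\delta^2+T^{-\kappa}.
\end{equation}

Take $J=\min\{2\kappa,s\}$. For $Q=2^n$, put $\eta=Q\psi(Q)$ and $\rho=\psi(Q)/Q$. For large $n$ the hypotheses give $Q^{-J}\le\eta\le1$, so $\rho^\kappa\le Q^{-2\kappa}\le\eta$. Let $E_n$ be the set of $x\in K$ such that $|qx-p|<\psi(Q)$ for some $p$ and some $Q\le q<2Q$. Then $W(\psi)\cap K\subset\limsup E_n$.

If $y$ is within $\rho$ of $E_n$, then $|qy-p|<3\psi(Q)$ for such a pair, and \eqref{e:dani} gives $\lambda(a(1/\rho)u(y)\Z^2)<4\sqrt\eta$. By \eqref{e:tail}, these $y$ have total measure $O(\eta)$. A maximal $2\rho$-separated subset of $E_n$ thus has $O(\eta\rho^{-s})$ points, and that many intervals of length $4\rho$ cover $E_n$. Consequently $\dim_H(W(\psi)\cap K)\le t$ whenever $t>0$ and
$$\sum_n2^{n(1+s-t)}\psi(2^n)^{1+t-s}<\infty.$$
For $t>0$ this follows from the convergence of the series in the theorem, by monotonicity of $\psi$. For $t\le0$ that series diverges, since its terms are eventually at least $q^s\psi(q)\gtrsim1/q$. Finally, when $\psi(q)=q^{-v}$, the series converges exactly for $t>s-1+2/(v+1)$.
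\end{proof}

\section{The lower bound for the dimension of $W(v)\cap K$}\label{s:lower}

The following proposition is our only source of rational approximations. We prove it in \S\ref{s:cusp} and deduce Theorem \ref{t:main} in \S\ref{s:insert}.

\begin{proposition}\label{p:cusp}
For every $b\ge2$ there are $A\ge1$ and $\delta_0>0$ with the following property. For every lattice $\Lambda$ and every $0<\delta<\delta_0$, there are $x\in\mathcal C_b$ and $1\le T\le\delta^{-A}$ such that $\lambda(a(T)u(x)\Lambda)<\delta$.
\end{proposition}

\subsection{Finding a short vector}\label{s:cusp}
Here is the plan. If no short vector appears, then many of the lattices in question are close to one another. Changing digits shears such a cluster until it lies along a single orbit of $u$. Repeating this with fresh digits adds the resulting subsets of $\R$ together. After boundedly many rounds the sumset is very dense in some interval, and along an interval a short vector is easy to find.

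Choose $M\ge1$ with $1+\lceil b\rceil\cos^M(\pi/(4b))\le2^{1/120}$, and set
$$\theta=\frac{\log2}{\log b},\qquad L=\Big\lceil\frac{18}\theta\Big\rceil,\qquad\varepsilon=\frac{\theta}{20M},\qquad k=\Big\lceil\frac{30}\varepsilon\Big\rceil,\qquad D=30(7L)^k.$$
These numbers, and all implied constants in this subsection, depend only on $b$. Let $m$ be an integer that is large in terms of $b$, and put $R=b^m$ and $N=\lceil R^{\theta/4}\rceil$. For integers $i<j$ define
$$H(i,j)=\Big\{\sum_{im\le n<jm}\epsilon_nb^n:\epsilon_n\in\{0,1\}\Big\}.$$
This is an $R^i$-separated subset of $[0,R^j)$ with $R^{\theta(j-i)}$ elements. It satisfies
$$H(i,j)+H(j,j')=H(i,j'),\qquad R\cdot H(i,j)=H(i+1,j+1).$$
Let $\Lambda_0$ be a lattice and write $\Lambda_h=u(h)\Lambda_0$. We will show that the following cannot hold:
\begin{equation}\label{e:bad}
\lambda(a(T)\Lambda_h)\ge1/R\qquad\text{for all }h\in H(0,D)\text{ and }R^{-D}\le T\le R^D.
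\end{equation}

Call polynomials $P_i(x)=2y_ix-z_ix^2$, $1\le i\le N$, a \emph{separated family} if the points $(y_i,z_i)$ lie in $[-1,1]^2$ and are $R^{-3}$-separated in the maximum norm.

\begin{lemma}\label{l:shear}
Assume \eqref{e:bad}. Let $n\ge30$ be an integer such that $\ell=Ln$ is at most $D/4$, and let $h_0\in H(3\ell,D)$. There are an integer $j\in[n,2\ell)$, elements $h_*,h_1,\dots,h_N$ of $h_0+H(2\ell,3\ell)$, and a separated family $(P_i)$ such that
$$\Lambda_{h_i+R^jx}=\big(u(P_i(x))+O(R^{-n})\big)\Lambda_{h_*+R^jx}\qquad(1\le i\le N,\ 0\le x\le1).$$
\end{lemma}

\begin{proof}
\textbf{Step 1. A cluster.} For each of the $R^{\theta\ell}$ elements $h\in h_0+H(2\ell,3\ell)$, use \eqref{e:basis} to write $\Lambda_h=g_h\Z^2$ with $\|g_h\|\lesssim R$. These matrices occupy $O(R^{8n+12})$, hence at most $R^{9n}$, cubes of side $R^{-2n-2}$ in $\R^4$. So one cube contains $g_h$ for all $h$ in a set $Y$ of size at least $R^{\theta\ell/2}$. For $h,h'\in Y$,
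\begin{equation}\label{e:entries}
g_{h'}g_h^{-1}=\begin{pmatrix}1+\alpha&\beta\\\gamma&1+\eta\end{pmatrix},\qquad|\alpha|,|\beta|,|\gamma|,|\eta|\le R^{-2n}.
\end{equation}
Say that $h'$ is \emph{$j$-close} to $h$ if $|\eta|\le R^{-j}$ and $|\gamma|\le R^{-2j}$. Let $\nu_j$ be the maximum, over $h\in Y$, of the number of $h'\in Y$ that are $j$-close to $h$. Then $\nu_n=\#Y\ge R^{\theta\ell/2}$.

We claim that $\nu_{2\ell}=1$. Suppose that $h'\ne h$ is $2\ell$-close to $h$, and put $d=h-h'$, so that $1\le|d|\le R^{3\ell}$. The matrix
$$u(d)g_{h'}g_h^{-1}=\begin{pmatrix}1+\alpha+d\gamma&\beta+d(1+\eta)\\\gamma&1+\eta\end{pmatrix}\ne I$$
preserves $\Lambda_h$. Its conjugate by $a(T)$, where $T=R^{-3\ell-n}$, is $I+O(R^{-n})$ and preserves $a(T)\Lambda_h$. By \eqref{e:bad} and \eqref{e:basis}, this lattice has a basis of vectors of length $O(R)$. The conjugate moves each of them by a lattice vector of length $O(R^{1-n})<1/R$. It therefore fixes both and equals $I$, a contradiction.

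\textbf{Step 2. A scale at which the cluster splits.} By Step 1, some $j\in[n,2\ell)$ has $\nu_j\ge R^{\theta/4}\nu_{j+1}$. Let $h_*$ attain the maximum defining $\nu_j$. Among the elements $j$-close to $h_*$, select one, discard those that are $(j+1)$-close to it, and repeat. This yields $h_1,\dots,h_N$ such that $h_{i'}$ is not $(j+1)$-close to $h_i$ when $i<i'$.

Write $G_i=g_{h_i}g_{h_*}^{-1}$, define $\alpha_i,\beta_i,\gamma_i,\eta_i$ as in \eqref{e:entries}, and put $y_i=R^j\eta_i$ and $z_i=R^{2j}\gamma_i$. Both lie in $[-1,1]$. The bottom row of $g_{h_{i'}}g_{h_i}^{-1}-I=(G_{i'}-G_i)G_i^{-1}$ is
$$(\gamma_{i'}-\gamma_i,\ \eta_{i'}-\eta_i)\begin{pmatrix}1+\eta_i&-\beta_i\\-\gamma_i&1+\alpha_i\end{pmatrix}.$$
If $(y_i,z_i)$ and $(y_{i'},z_{i'})$ were within $R^{-3}$ of each other, this row would be $(O(R^{-2j-3}),O(R^{-j-3}))$, and $h_{i'}$ would be $(j+1)$-close to $h_i$. So the polynomials $P_i(x)=2y_ix-z_ix^2$ form a separated family.

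\textbf{Step 3. Shearing.} Let $t=R^jx$. The lattice $\Lambda_{h_*+t}$ is carried to $\Lambda_{h_i+t}$ by
$$u(t)G_iu(-t)=\begin{pmatrix}1+\alpha_i+t\gamma_i&\beta_i+t(\eta_i-\alpha_i)-t^2\gamma_i\\\gamma_i&1+\eta_i-t\gamma_i\end{pmatrix}.$$
Since $\det G_i=1$, we have $\alpha_i=(\beta_i\gamma_i-\eta_i)/(1+\eta_i)=-\eta_i+O(R^{-2j})$. The matrix is therefore $u(P_i(x))+O(R^{-n})$.
\end{proof}

The next two lemmas show that $x$ can be chosen to make the numbers $P_i(x)$ well spread in the Fourier sense.

\begin{lemma}\label{l:EK}
Let $n\ge0$, and let $Z\subset\R$ be $1$-separated with diameter at most $b^n/2$. Then
$$\sum_{\zeta\in Z}\ \prod_{r=1}^n|\cos(\pi\zeta b^{-r})|^M\le2^{n/120}.$$
\end{lemma}

\begin{proof}
If $n=0$, then $Z$ has at most one point. Let $n\ge1$, and consider those $\zeta\in Z$ for which $\zeta b^{-n}$ is within $1/(4b)$ of an integer. The diameter bound forces this integer to be the same for all of them, so they form a set of diameter at most $b^{n-1}/2$. The rest of $Z$ splits into $\lceil b\rceil$ sets of diameter at most $b^{n-1}/2$, on which the factor with $r=n$ is at most $\cos^M(\pi/(4b))$. Apply induction to each of these sets and use the choice of $M$.
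\end{proof}

Let $\Xi=\{\xi\in\R:R^{20}\le|\xi|\le R^{29}\}$.

\begin{lemma}\label{l:gain}
Let $(P_i)$ be a separated family, and put $\tau_x=\frac1N\sum_i\delta_{P_i(x)}$. For every probability measure $\sigma$ on $\R$ there is $x\in H(-30,0)$ such that
$$\int_\Xi|\widehat{\sigma*\tau_x}|\,d\xi\le R^{-\varepsilon}\int_\Xi|\hat\sigma|\,d\xi.$$
\end{lemma}

\begin{proof}
For $i\ne i'$, the inequality $|P_i'(x)-P_{i'}'(x)|<R^{-5}$ has at most one solution in the $R^{-1}$-separated set $H(-1,0)$. Indeed, two solutions would give $|z_i-z_{i'}|<R^{-4}$ and then $|y_i-y_{i'}|<2R^{-4}$. Since $N^2<R^\theta=\#H(-1,0)$, there is $x_0\in H(-1,0)$ at which the slopes $d_i=P_i'(x_0)\in[-4,4]$ are $R^{-5}$-separated.

Let $\mathbb E$ denote the average over $x'\in H(-30,-15)$, and fix $\xi\in\Xi$. Since $P_i(x_0+x')=P_i(x_0)+d_ix'+O(R^{-30})$,
$$\hat\tau_{x_0+x'}(\xi)=S(x')+O(1/R),\qquad\text{where }S(x')=\frac1N\sum_ie\big(\xi P_i(x_0)+\xi d_ix'\big).$$
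Put $\zeta_{ii'}=R^{-15}\xi(d_i-d_{i'})$. Expanding the square and using the independence of the $15m$ digits of $x'$, we get
$$\mathbb E|S|^2\le\frac1{N^2}\sum_{i,i'}\ \prod_{r=1}^{15m}|\cos(\pi\zeta_{ii'}b^{-r})|.$$
For fixed $i'$, the $N$ numbers $\zeta_{ii'}$ are $1$-separated and form a set of diameter at most $8R^{14}\le b^{15m}/2$. H\"older's inequality and Lemma \ref{l:EK} give
$$\mathbb E|S|^2\le\big(2^{m/8}/N\big)^{1/M}\le R^{-\theta/(8M)}.$$
Hence $\mathbb E|\hat\tau_{x_0+x'}(\xi)|\le R^{-\theta/(16M)}+O(1/R)\le R^{-\varepsilon}$. Multiply by $|\hat\sigma(\xi)|$, integrate over $\Xi$, and choose an $x'$ for which the integral is at most its average. Then $x=x_0+x'$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cusp}]
Take $A=4D$. Given a small $\delta$, let $m$ be the least integer with $R=b^m\ge1/\delta$, so that $R\le\delta^{-2}$. Suppose that the conclusion fails, and put $\Lambda_0=a(R^D)\Lambda$. We have $a(T)\Lambda_h=a(TR^D)u(R^{-D}h)\Lambda$ and $R^{-D}H(0,D)\subset\mathcal C_b$, so \eqref{e:bad} holds.

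\medskip
\noindent\textbf{Step 1. Building a sumset.} Let $n_r=30(7L)^{k-r}$ for $0\le r\le k$. We construct $h^{(r)}\in H(n_r-30,D)$ and finitely supported probability measures $\sigma_r$ on $[-3r,3r]$ such that:
\begin{enumerate}[(i)]
\item for every $w\in\operatorname{supp}\sigma_r$ there is $h\in H(n_r-30,D)$ with $\Lambda_h=(u(w)+O(R^{-n_r}))\Lambda_{h^{(r)}}$;
\item $\int_\Xi|\hat\sigma_r|\,d\xi\le2R^{29-r\varepsilon}$.
\end{enumerate}
Start with $h^{(0)}=0$ and the point mass at $0$. Given the objects of index $r<k$, put $n=n_{r+1}$ and $\ell=Ln$, so that $n_r=7\ell$ and $H(n_r-30,D)\subset H(3\ell,D)$. Apply Lemma \ref{l:shear} with $h_0=h^{(r)}$, and let $x$ be given by Lemma \ref{l:gain} with $\sigma=\sigma_r$. Then $t=R^jx$ lies in $H(n-30,2\ell)$. Set
$$h^{(r+1)}=h_*+t,\qquad\sigma_{r+1}=\sigma_r*\tau_x.$$
Property (ii) is immediate, and $|P_i(x)|\le3$. To check (i) at a point $w+P_i(x)$, let $h$ correspond to $w\in\operatorname{supp}\sigma_r$, and put $d=h_i-h^{(r)}+t\in H(n-30,3\ell)$. Then $h+d\in H(n-30,D)$. Since $u(d)$ commutes with $u(w)$ and has norm $O(R^{3\ell})$,
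\begin{align*}
\Lambda_{h+d}&=u(d)\big(u(w)+O(R^{-7\ell})\big)u(-d)\,\Lambda_{h_i+t}\\
&=\big(u(w)+O(R^{-\ell})\big)\big(u(P_i(x))+O(R^{-n})\big)\Lambda_{h^{(r+1)}}\\
&=\big(u(w+P_i(x))+O(R^{-n})\big)\Lambda_{h^{(r+1)}}.
\end{align*}
There are only $k$ rounds, so the implied constants still depend only on $b$.

\medskip
\noindent\textbf{Step 2. The sumset is dense in an interval.} Fix a smooth probability density $\varphi$ supported in $[-1,1]$, and let $F$ be the convolution of $\sigma_k$ with $w\mapsto R^{28}\varphi(R^{28}w)$. It is a probability density on $[-3k-1,3k+1]$, so at a point $w_0$ where it is largest, $F(w_0)\gtrsim1$.

In the Fourier inversion formula for $F$, the frequencies in $\Xi$ contribute $O(1/R)$ by (ii). Those with $|\xi|>R^{29}$ contribute at most $R^{28}\int_{|\zeta|>R}|\hat\varphi(\zeta)|\,d\zeta=O(1/R)$. Thus $F=F_0+O(1/R)$, where $\hat F_0$ is supported in $[-R^{20},R^{20}]$. Bernstein's inequality for such a function gives
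$$\|F_0'\|_\infty\le2\pi R^{20}\|F_0\|_\infty\lesssim R^{20}F(w_0).$$
On the interval $V=[w_0,w_0+R^{-21}]$ we therefore have $F\ge(1-O(1/R))F(w_0)>0$. So every point of $V$ is within $R^{-28}$ of $\operatorname{supp}\sigma_k$.

\medskip
\noindent\textbf{Step 3. The contradiction.} Write $\Delta=\Lambda_{h^{(k)}}$ and recall that $n_k=30$. By (i) and Step 2, each $w\in V$ satisfies $u(w)\Delta=g\Lambda_h$ for some $h\in H(0,D)$ and some $g=I+O(R^{-28})$ in $\SL_2(\R)$. For $1\le T\le R^{28}$ the matrix $a(T)ga(T)^{-1}$ is bounded, so \eqref{e:bad} gives
\begin{equation}\label{e:interval}
\lambda(a(T)u(w)\Delta)\gtrsim1/R\qquad(w\in V,\ 1\le T\le R^{28}).
\end{equation}
In particular, $a(R^{21})u(w_0)\Delta$ has a basis of vectors of length $O(R)$, and so it comes within $O(R)$ of every point of the plane. It therefore contains a vector $(-y,z)$ with $0<y<z\lesssim R$. Take $w=w_0+R^{-21}y/z\in V$. The lattice
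$$a(R^{26})u(w)\Delta=a(R^5)\,u(y/z)\,a(R^{21})u(w_0)\Delta$$
contains the nonzero vector $(0,R^{-5/2}z)$, of length $O(R^{-3/2})$. This contradicts \eqref{e:interval} when $R$ is large.
\end{proof}

\subsection{From short vectors to dimension}\label{s:insert}
Take $b,x_*,\rho_*$ from Lemma \ref{l:copy} and $A$ from Proposition \ref{p:cusp}. Let $\tilde v=1+1/(4A)$, fix $1<v<\tilde v$, and put $\chi=2A(v-1)<1/2$.

\begin{lemma}\label{l:extend}
Every word $\omega$ with $c_\omega$ small enough, in terms of $\mathcal F$ and $v$, is a prefix of a word $\omega^+$ with the following properties: $c_{\omega^+}\ge c_\omega^{1+\chi}$, and there is $(p,q)\in\Z\times\N$ such that
$$|qy-p|<\min\{q^{-v},c_\omega^{1/2}\}\qquad\text{for all }y\in f_{\omega^+}(K).$$
\end{lemma}

\begin{proof}
Put $r=c_\omega$ and $\delta=r^{v-1}$. Apply Proposition \ref{p:cusp} to $\Lambda=a(1/(\rho_*r))u(f_\omega(x_*))\Z^2$. For the resulting $x$ and $T$ we have $a(T)u(x)\Lambda=a(S)u(y_0)\Z^2$, where
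$$y_0=f_\omega(x_*+\rho_*x)\in f_\omega(K),\qquad S=\frac{T}{\rho_*r},\qquad r^{-1}\lesssim S\lesssim r^{-1-\chi/2}.$$
By \eqref{e:dani}, some integer pair $(p,q)\ne(0,0)$ satisfies $|qy_0-p|<\delta S^{-1/2}$ and $|q|<\delta S^{1/2}$. The first inequality excludes $q=0$, so we may take $q\ge1$. If $r$ is small, then $S\le r^{-2}$, and every $y$ with $|y-y_0|\le1/S$ satisfies
$$|qy-p|<2\delta S^{-1/2}<r^{1/2},\qquad q^v|qy-p|<2\delta^2S^{(v-1)/2}\le2\delta<1.$$
Take a coding of $y_0$ that begins with $\omega$, and let $\omega^+$ be its longest prefix with $c_{\omega^+}\ge r^{1+\chi}$. Then $f_{\omega^+}(K)$ contains $y_0$ and has diameter $O(r^{1+\chi})$, which is less than $1/S$ for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix a choice of $\omega^+$ for each $\omega$ as in Lemma \ref{l:extend}. We generate a random infinite word, drawing letters independently and giving the letter $i$ probability $c_i^s$. Draw letters until the lemma applies to the word $\omega_1$ written so far, and extend this word to $\omega_1^+$. Having reached $\omega_n^+$, draw one or more further letters, stopping as soon as the whole word $\omega_{n+1}$ satisfies $c_{\omega_{n+1}}\le c_{\omega_n}^2$, and extend it to $\omega_{n+1}^+$. Let $y\in K$ be the point coded by the infinite word, and let $\nu$ be its law.

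By the lemma, $|qy-p|<q^{-v}$ has solutions with $|qy-p|$ arbitrarily small. So either there are infinitely many solutions, or one of them has $qy=p$, in which case all its multiples are solutions. Thus $y\in W(v)\cap K$ always.

Let $\omega$ be a finite word that can occur as a prefix. The word $\omega$ determines which of its letters were drawn and which were inserted. Let $\omega_1,\dots,\omega_n$ be the stopping words that are proper prefixes of $\omega$. If $n=0$, nothing has been inserted. Otherwise, the product of the ratios $c_i$ over the inserted letters is at least
$$\prod_{j=1}^nc_{\omega_j}^\chi\ge c_{\omega_n}^{\chi(1+1/2+1/4+\cdots)}\ge c_\omega^{2\chi}.$$
The probability that the random word begins with $\omega$ is the product of $c_i^s$ over the drawn letters, so it is at most $c_\omega^{s(1-2\chi)}$. By \eqref{e:osc}, every interval of length $\rho<1$ has $\nu$-measure $O(\rho^{s(1-2\chi)})$. Since $\nu(W(v)\cap K)=1$, the mass distribution principle \cite[\S4.1]{Fal} gives
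$$\dim_H(W(v)\cap K)\ge s(1-2\chi)\ge s-4A(v-1)\ge s-12A\Big(1-\frac2{v+1}\Big).$$
This is the theorem, with $C=12A$.
\end{proof}

\end{document}
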